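\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{{\bar{\mathfrak{p}}}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bD}{\mathbf{D}}
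\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Her}{\mathrm{Her}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\textsc{Universal $p$-adic Eisenstein series for definite unitary groups and Eisenstein congruences in every rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $p$-adic Klingen Eisenstein lift from the space of all $p$-adic automorphic forms on a definite unitary group of any rank $r$ to $U(r+1,1)$. For every automorphic representation, with arbitrary component at the odd split prime $p$, the constant terms are explicit multiples of its $p$-adic $L$-function. Away from finitely many values of the cyclotomic variable, we show that the lift is injective in codimension one. We deduce that, away from these values and up to a power of $p$, the $p$-adic $L$-function divides the Eisenstein ideal of the completed semi-ordinary Hecke algebra.
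\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Brief overview and relationship with other work}

Eischen and Wan \cite{EW} attach a two-variable $p$-adic $L$-function and a family of Klingen Eisenstein series on $U(r+1,1)$ to a representation $\pi$ of a definite unitary group of rank $r$. They assume that $\pi$ is tempered and that $\pi_p$ is unramified with distinct Satake parameters. For $r=2$ they prove that the $p$-adic $L$-function divides the constant terms. We remove all of these restrictions.

Divisibility of the constant terms does not by itself give congruences with cusp forms, because the whole family might be divisible by the $L$-function. Excluding this is the problem of \emph{primitivity}. It was treated by Hsieh \cite{Hsieh} for $r=1$, and by Wan \cite{Wan20} and Castella--Liu--Wan \cite{CLW} for $r=2$. Their arguments rest on non-vanishing theorems for auxiliary $L$-values that are not available in higher rank. Xu \cite{Xu} relates the general ordinary case to such a non-vanishing problem and carries the method out in rank one. Wan \cite{Wan19} proves non-vanishing of ordinary families in any rank at the central point. We prove a primitivity theorem in every rank by letting the inducing form range over all $p$-adic automorphic forms. It yields a divisibility of the Eisenstein ideal for each individual $\pi$.

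The constructions use known tools. Ordinary Klingen families in general rank are due to Wan \cite{Wan15, Wan19}. Our section at $p$, and the use of the Godement--Jacquet functional equation, follow Eischen--Harris--Li--Skinner \cite{EHLS}. Marcil \cite{Mar24, Mar26} allows ramified $\pi_p$ in the $p$-adic $L$-function by fixing a type, and Eischen--Liu \cite{EL} compute the archimedean integrals in any signature. So the novelty in part (i) of our theorem is only that one operator interpolates all $\pi$ at once, in the spirit of Loeffler's conjectures \cite{Loe}.

For primitivity we factor a Fourier--Jacobi coefficient into an Eisenstein series and a theta series, as in \cite{Wan20}. The new step is to show that multiplication by theta functions increases the dimension of a space of $p$-adic forms of codimension one. It uses Petridis' proof of Pl\"unnecke's inequality \cite{Pet}, in the linear form due to Lecouvey \cite{Lec}. The only $L$-values whose non-vanishing we need are absolutely convergent Euler products.

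\subsection{Structure of the paper}

The main theorem is stated in Section \ref{conv}. Section \ref{back} lists the standard facts on $p$-adic automorphic forms that we use, and Section \ref{pull} recalls the pullback formulas. Section \ref{local} contains the local computations. Parts (i)--(iii) of the theorem are proved in Section \ref{global}, and parts (iv) and (v) in Section \ref{prim}.

\subsection{Conventions and more detailed statement of main theorem}\label{conv}

Let $\cK\subset\C$ be an imaginary quadratic field with quadratic character $\eta$. Let $\delta$ be the square root of its discriminant with positive imaginary part. Let $p=\p\pb$ be an odd split prime, and fix an isomorphism $\C\simeq\C_p$ inducing $\p$. We identify the $\Q_p$-points of unitary groups with general linear groups through $\p$. We write $\rho$ for right translation, and $\be=\prod\be_v$ for the character of $\Q\backslash\A$ with $\be_\infty(x)=e^{2\pi ix}$.

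A \emph{Hecke character of type $(a,b)$} is a smooth character $\chi$ of $\A_{\cK,f}^\times$ with $\chi(x)=x^a\bar x^b$ for $x\in\cK^\times$. Its $p$-adic avatar is $\hat\chi(x)=\chi(x)x_\p^{-a}x_\pb^{-b}$, and $\chi'$ is its restriction to $\A_f^\times$. Fix a Hecke character $\chi_0$ of any type. Fix also one, $\mu$, of type $(1,0)$, unramified outside $\delta$, with $\mu'=\eta|\cdot|^{-1}$.

Let $L$ be a finite extension of $\widehat{\Q_p^{\mathrm{ur}}}$, enlarged whenever needed, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Let $\Gamma=\Gamma^+\times\Gamma^-$ be the Galois group of the $\Z_p^2$-extension of $\cK$, decomposed under complex conjugation. Put $\Lambda=\cO[[\Gamma]]$ and $\Lambda^+=\cO[[\Gamma^+]]$. Let $\bchi:\cK^\times\backslash\A_{\cK,f}^\times\to\Lambda^\times$ be the product of $\hat\chi_0$ with the tautological character. We identify a $\bar L$-point of $\Lambda$ with the corresponding specialization of $\bchi$. The point is \emph{arithmetic of type $(a,b)$} if it is the avatar of a Hecke character $\chi$ of that type, and we then denote it by $\chi$ too.

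Let $S$ be a diagonal $r\times r$ matrix of positive integers prime to $p$, and let $H$ be its unitary group. Every definite unitary group of rank $r$ for $\cK$ has this form. Let $\Sigma$ be a finite set of primes containing $p$, the primes dividing $2\delta\det S$, and those where $\chi_0$ ramifies. Put $\Sigma'=\Sigma\setminus\{p\}$, and let $N$ be a sufficiently divisible product of primes in $\Sigma'$. Define
\[
K_\ell=H(\Q_\ell)\cap\bigl(1+2N M_r(\cO_{\cK,\ell})\,\delta S\bigr)\quad(\ell\in\Sigma'),\qquad K_\ell=H(\Z_\ell)\quad(\ell\notin\Sigma'),
\]
and $K^p=\prod_{\ell\ne p}K_\ell$. The group $K_p=\GL_r(\Z_p)$ acts freely on
\[
\cX=H(\Q)\backslash H(\A_f)/K^p ,
\]
and the $p$-adic automorphic forms on $H$ are the continuous functions on $\cX$. Each classical form $\varphi$ of tame level $K^p$ gives such a function $\hat\varphi$.

Put $\cG_j=1+p^jM_r(\Z_p)$ and $\cG=\cG_1$. For a closed $\cG$-stable subspace $A\subset C(\cX,L)$, let $\bar A\subset C(\cX,\F)$ be the reduction of its unit ball. The \emph{dimension} of $A\neq0$ is the integer $e$ with $\dim_\F\bar A^{\cG_j}\asymp p^{je}$. The zero space has dimension $-\infty$, and the whole space has dimension $r^2$.

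Let $G=U(r+1,1)$ be obtained from $H$ by adding a hyperbolic plane, and let $\cV_G$ be its ring of $p$-adic automorphic forms over $\cO$. Constant terms, semi-ordinary forms and the Eisenstein ideal $\mathcal I_\pi\subset\Lambda$ are defined in Section \ref{hecke}.

\subsubsection{The main theorem}

\begin{theorem}\label{main}
Let $r\ge1$. There are continuous $\Lambda$-linear maps
\[
\bD:C(\cX,\Lambda)\to C(\cX,\Lambda),\qquad \bE:C(\cX,\Lambda)\to\cV_G[[\Gamma]],\quad\varphi\mapsto\bE_\varphi,
\]
and a non-zero element $c\in\Lambda^+$ with the following properties. Let $\pi$ be any automorphic representation of $H$ with $\pi^{K^p}\ne0$, and let $\lambda_1\ge\dots\ge\lambda_r$ be the highest weight of $\pi_\infty$.
\begin{itemize}
\item[(i)] There is $\cL_\pi^\Sigma\in\Lambda$ with $\bD\hat\varphi=\cL_\pi^\Sigma\hat\varphi$ for all $\varphi\in\pi^{K^p}$. At every arithmetic point with $b\le\lambda_r$ and $a+b\ge r$,
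\[
\cL_\pi^\Sigma(\chi)=C_\lambda\,\omega_+^{r(b-a)}\prod_{j=1}^r\frac{\Gamma(a+\lambda_j-j+1)}{(-2\pi i)^{a}}\cdot
\left.\frac{L^\Sigma(s,\pi\times\chi^{-1})}{\gamma(s,\pi_p\otimes\chi_\p^{-1},\bar\be_p)}\right|_{s=(1-r)/2}.
\]
Here $\omega_\pm$ are the CM period ratios of Section \ref{padic}, and $C_\lambda=(-\omega_-/\omega_+)^{\sum\lambda_j}(2\pi)^{r(r-1)/2}$.

\item[(ii)] All specializations of $\bE_\varphi$ are semi-ordinary. If $\varphi\in\pi^{K^p}$, $b\le\lambda_r$ and $a+b>2r+2$, then $\bE_{\hat\varphi}(\chi)$ is the avatar of a holomorphic Klingen Eisenstein series induced from $(\pi,\chi)$.

\item[(iii)] Every constant term of $\bE_\varphi$ is $\cL_\Dir^\Sigma$ times a $\Lambda$-linear combination of translates of $\bD\varphi$, and one of them is a unit times $\cL_\Dir^\Sigma\bD\varphi$. Here $\cL_\Dir^\Sigma\in\Lambda$ is the Kubota--Leopoldt function \eqref{KL}. In particular, if $\varphi\in\pi^{K^p}$ and $\hat\varphi$ is $\cO$-valued and non-zero modulo $\varpi$, the values of the constant terms of $\bE_{\hat\varphi}$ generate the ideal $(\cL_\pi^\Sigma\cL_\Dir^\Sigma)$.

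\item[(iv)] At every point $\chi$ with $c(\chi)\ne0$, the kernel of $\varphi\mapsto\bE_\varphi(\chi)$ on $C(\cX,L)$ has dimension at most $r^2-2$.

\item[(v)] We have $\mathcal I_\pi\subset\cL_\pi^\Sigma\,\Lambda[1/pc]$. In particular $\mathrm{ord}_{\mathfrak P}\,\mathcal I_\pi\ge\mathrm{ord}_{\mathfrak P}\,\cL_\pi^\Sigma$ for every height one prime $\mathfrak P$ of $\Lambda$ with $\mathfrak P\cap\Lambda^+=0$.
\end{itemize}
\end{theorem}

\begin{remark}
In the setting of \cite{EW}, where $\varphi$ is a finite slope eigenvector, Proposition \ref{heckeprop} shows that $\bE_{\hat\varphi}$ is one as well.
\end{remark}

\begin{remark}
One would like (v) to hold with no denominator. We do not prove it at the prime above $p$ or at the finitely many primes dividing $c$. These primes matter only if $\cL_\pi^\Sigma$ has a non-unit factor lying in $\Lambda^+$.

We also do not prove that the family attached to a single $\pi$ is primitive. Accordingly, the cusp forms in the definition of $\mathcal I_\pi$ have arbitrary weight and level along the block $\GL_r(\Z_p)$, whereas \cite{CLW} fixes these for $r=2$.
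\end{remark}

\section{Background}\label{back}

\subsection{Unitary Groups}

Let $w_n=\mat0{-1_n}{1_n}0$, and let $\U_n$ be the unitary group of the Hermitian matrix $\delta^{-1}w_n$. Let $Q_n$ be its Siegel parabolic. We write $g=\mat{A_g}{B_g}{C_g}{D_g}$ and $\bn(X)=\mat1X01$. We embed $\U_1\times\U_r$ in $\U_{r+1}$, with $\U_1$ acting on coordinates $1$ and $r+2$.

The matrix $R=\mat{-\delta S}{\delta S}{1}{1}$ satisfies $R^*\delta^{-1}w_rR=\diag(-2S,2S)$. We also write $R$ for $1\times R\in\GL_{2r+2}$. Regard $H$ as the unitary group of $2S$, and write $H^-$ for the same group attached to $-2S$. Then $\iota(g,h)=R\diag(g,h)R^{-1}$ defines embeddings
\[
H^-\times H\hookrightarrow\U_r,\qquad G\times H\hookrightarrow\U_{r+1},
\]
where $G\supset\U_1\times H^-$ acts on the first $r+2$ coordinates. Let $P_G\subset G$ be the stabilizer of the first coordinate line. Let $\Upsilon\in\U_r(\A_f)$ have component $R$ at $p$, component $w_r$ at $\ell\in\Sigma'$, and component $1$ elsewhere.

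\subsection{Automorphic Forms}

We treat all weights at once. Let $U\subset\GL_{s+t}$ be one of the groups above, attached to a form with $s$ negative and $t$ positive eigenvalues. A \emph{frame} is an element of $\GL_{s+t}(\C)$ whose last $t$ columns span a positive definite subspace. Let $\cN_U$ be the ring of left $U(\Q)$-invariant functions $f(g,g_f)$ of a frame $g$ and of $g_f\in U(\A_f)$ such that:
\begin{itemize}
\item $f$ is holomorphic in $g$, and its right translates by the lower block triangular group span an algebraic representation;
\item $f$ is smooth in $g_f$ and right invariant under $\bn(M_{s\times t}(\Z_p))$.
\end{itemize}
For $\U_1$ we impose holomorphy at the cusps. These functions are the coordinates of vector-valued nearly holomorphic forms. The form is \emph{holomorphic} if $f$ is invariant under the lower block unipotent group.

For a polynomial $P$ on $M_{t\times s}$, and for $m\in\GL_s(\Q_p)\times\GL_t(\Q_p)$, put
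\[
P(\partial)f(g,g_f)=P(\partial_X)f(g\bn(X),g_f)\big|_{X=0},\qquad
[m]f(g,g_f)=\int_{M_{s\times t}(\Z_p)}f(gm,g_f\bn(X)m)\,dX ,
\]
where $P(\partial_X)e^{\tr\beta X}=P(\beta)e^{\tr\beta X}$.

For $f\in\cN_{\U_n}$ and $\alpha\in\GL_n(\A_{\cK,f}^\Sigma)$, the \emph{$q$-expansion at $\alpha$} is the Fourier expansion of
\[
Z\mapsto f\bigl(\bn(Z)\diag((2\pi i)^{-1}1_n,1_n),\ \diag(\alpha,\alpha^{*-1})\bigr)
\]
in the functions $q^\beta=e^{2\pi i\tr\beta Z}$. The operator $P(\partial)$ multiplies the coefficient of $q^\beta$ by $P(\beta)$.

Restricting to $\U_1\times\U_r$ or to $\U_1\times H^-$, and taking the coefficient of $q^j$ on $\U_1$ at $\alpha=1$, gives maps $\FJ_j:\cN_{\U_{r+1}}\to\cN_{\U_r}$ and $\FJ_j:\cN_G\to\cN_{H^-}$. For $n=r$ or $r+1$, $x=(g,g_f)$ and $h=(h_\infty,h_f)$, put
\[
\res f(x,h)=f\bigl(R\diag(g,h_\infty),\ \iota(g_f,h_f)\Upsilon\bigr).
\]

\subsection{$p$-adic Automorphic Forms}\label{padic}

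Let $\cV_U$ be the $p$-adically complete $\cO$-algebra of functions on the ordinary Igusa tower of $U$, of a sufficiently small tame level. We use the following standard facts.
\begin{itemize}
\item[(F1)] There is a ring homomorphism $f\mapsto\hat f$ from $\cN_U$ to $\cV_U\hat\otimes\C_p$ that commutes with $U(\A_f^p)$. The operators $[m]$, and $P(\partial)$ for $P$ defined over $\Z_p$, are induced by bounded operators on $\cV_U[1/p]$.
\item[(F2)] For $H$ and $H^-$, the ring $\cV$ is the ring of continuous $\cO$-valued functions on $H(\Q)\backslash H(\A_f)$ of the given tame level. There are non-zero constants $\omega_\pm$ such that $\hat f(h)=f(\omega_+h_p,h)$ for $H$ and $\hat f(h)=f(\omega_-h_p,h)$ for $H^-$.
\item[(F3)] The $q$-expansions at all $\alpha$ define an injective map on $\cV_{\U_n}$ with torsion-free cokernel. The forms $f$ and $\hat f$ have the same $q$-expansions.
\item[(F4)] The maps $\res$ and $\FJ_j$ are induced by continuous $\cO$-linear maps of $p$-adic forms. They commute with each other, and $\res$ is multiplicative and commutes with the operators in (F1) for the two smaller groups.
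\end{itemize}
Geometrically, a frame is a basis of the homology of an abelian variety that is adapted to the Hodge filtration. The form $\hat f$ is the value of $f$ on the basis given by the Igusa structure and the unit root splitting. The operator $[m]$ is a composite of a pullback by an isogeny and a trace of Frobenius, and (F4) comes from products of abelian varieties. Up to the usual normalizations, $\omega_-=\Omega_p/\Omega_\infty$ and $\omega_+=\Omega_\infty/(2\pi i\Omega_p)$.

See \cite[Ch.~8]{Hida}, \cite{Lan} and \cite{Man} for the Igusa tower, its Hecke action and (F3). See \cite[\S\S7--9]{Eis12} and \cite{EFMV} for the differential operators, and \cite[\S2]{Hsieh} and \cite[\S2]{EHLS} for (F2) and (F4).

\subsection{Constant Terms and Hecke Operators}\label{hecke}

Fix a tame level for $G$ that is hyperspecial outside $\Sigma$ and fixes the sections of Section \ref{tame}. The \emph{constant terms} of $f\in\cV_G[1/p]$ are the functions $\FJ_0(\rho(g)[A,d]f)$, for $g\in G(\A_f^p)$ and $(A,d)\in\GL_{r+1}(\Z_p)\times\Z_p^\times$. If they all vanish, $f$ is a \emph{cusp form}.

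For $u\in\Z_p^r$ put $A_{u,j}=\mat{1_r}{p^{-j}u}0{p^{-j}}$. On forms fixed by all $[A_{u,0},1]$ we have the diamond operators $[\diag(1_r,d_1),d_2]$, with $d_1,d_2\in\Z_p^\times$, and the operators
\[
U_{p,1}=[1_{r+1},p^{-1}],\qquad U_{p,2}=\sum_{u\bmod p}[A_{u,1},p^{-1}].
\]
Call such a form \emph{semi-ordinary} if it lies in a finite-dimensional space on which $U_{p,1}$ and $U_{p,2}$ act with unit eigenvalues.

Let $\cO_0\subset\cO$ be finite over $\Z_p$ and contain the values of $\hat\chi_0$. Let $\mathcal H$ be the abstract $\cO_0$-algebra generated by these operators and the spherical Hecke algebra of $G$ outside $\Sigma$. By Proposition \ref{heckeprop}, it acts on the forms $\bE_{\hat\varphi}$, $\varphi\in\pi^{K^p}$, through a homomorphism $\Theta_\pi:\mathcal H\to\Lambda$.

\begin{definition}
The \emph{Eisenstein ideal} $\mathcal I_\pi\subset\Lambda$ is generated by all limits $\lim\Theta_\pi(t_i)$, where $(t_i)$ is a net in $\mathcal H$ such that $t_if\to0$ for every semi-ordinary cusp form $f$.
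\end{definition}

Thus $\Lambda/\mathcal I_\pi$ is the largest quotient in which $\Theta_\pi$ factors through the completed cuspidal Hecke algebra. Replacing our semi-ordinary forms by the whole image of the semi-ordinary projector can only shrink $\mathcal I_\pi$, so (v) holds for that definition too.

\section{Eisenstein Series and Pullback Formulas}\label{pull}

Let $\chi$ be an arithmetic point of type $(a,b)$, and put $\kappa=a+b$. A \emph{section} at a finite place $v$ is a smooth function $f_v$ on $\U_n(\Q_v)$ with $f_v(qg)=\chi_v(\det D_q)f_v(g)$ for $q\in Q_n(\Q_v)$. At $\infty$ we use the function on frames
\[
f_\infty(g)=\det(D_g)^{-\kappa}\det(g)^b
\]
and its derivatives $P(\partial)f_\infty$. For $f=\otimes_vf_v$, the Siegel Eisenstein series $E(f)=\sum_{\gamma\in Q_n(\Q)\backslash\U_n(\Q)}f(\gamma\,\cdot)$ converges absolutely when $\kappa>2n$. If some $f_\ell$ is supported in the big cell, its Fourier coefficients are products of the local integrals
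\[
W_\beta(f_v)=\int_{\Her_n(\cK_v)}f_v(w_n\bn(X))\,\be_v(-\tr\beta X)\,dX ,
\]
taken with self-dual measures \cite[\S18]{Shi}.

Give $H(\R)$ and each $K_\ell$ volume one. For $h\in H(\A)$ put $\chi(\det h)=\chi(\det h_f)\det(h_\infty)^{b-a}$. For an automorphic form $\varphi$ on $H$, define
\[
I(x)=\int_{H(\Q)\backslash H(\A)}\res E(f)(x,h)\frac{\varphi(h)}{\chi(\det h)}\,dh,\qquad
F_\varphi(x)=\int_{H(\A)}\res f(x,h)\frac{\varphi(h)}{\chi(\det h)}\,dh .
\]

\begin{proposition}[\cite{GPSR}, \cite{Shi}; see {\cite[\S3.3]{EW}}]\label{pb}
Suppose that $\kappa>2n$ and $\varphi\in\pi$.
\begin{itemize}
\item[(a)] If $n=r$, then $I=F_\varphi=(\prod_vZ_v)\varphi$, where $Z_v=\int_{H(\Q_v)}\res f_v(1,h)\chi_v(\det h)^{-1}\rho(h)\,dh$.
\item[(b)] If $n=r+1$, then $F_\varphi$ is induced from $(\pi,\chi)$ along $P_G$, and $I$ is the Klingen Eisenstein series $\sum_{\gamma\in P_G(\Q)\backslash G(\Q)}F_\varphi(\gamma x)$.
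\end{itemize}
\end{proposition}

\section{Local Computations}\label{local}

\subsection{Finite Primes, Unramified Case}

For $\ell\notin\Sigma$, let $f_\ell$ be the spherical section with $f_\ell(1)=1$. Its restriction from $\U_{r+1}$ to $\U_r$ is again the spherical section. Put $\Delta_n=\prod_{j=0}^{n-1}L^\Sigma(-j,\chi'^{-1}\eta^j)$, with Euler factors $\Delta_{n,\ell}$. By \cite[\S\S13, 19]{Shi} and \cite{LR},
\begin{gather}
\Delta_{n,\ell}\,W_\beta\bigl(\rho(\diag(\alpha,\alpha^{*-1}))f_\ell\bigr)=\chi_\ell(\det\alpha)\,|\det\alpha|_\cK^n\ \mathfrak g_\ell\bigl(\alpha^*\beta\alpha;\chi_\ell(\ell)^{-1}\bigr),\label{unrW}\\
\Delta_{r,\ell}\,Z_\ell=L\bigl(\tfrac{1-r}2,\pi_\ell\times\chi_\ell^{-1}\bigr)\quad\text{on }\pi_\ell^{K_\ell}.\label{unrZ}
\end{gather}
Here $\det\beta\ne0$, and the Siegel polynomial $\mathfrak g_\ell(\beta;T)\in\Z[T]$ depends only on the $\GL_n(\cO_{\cK,\ell})$-class of $\beta$. It vanishes unless $\beta$ is integral. We also need the identity
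\begin{equation}\label{siegel}
\mathfrak g_\ell(\diag(1,\beta);T)=\mathfrak g_\ell(\beta;\eta(\ell)\ell T).
\end{equation}
Indeed, at $T=(\eta(\ell)\ell)^{-m}$ with $m$ large, $W_\beta$ is the density of representations of $\beta$ by a unimodular Hermitian lattice of rank $m$. To represent $\diag(1,\beta)$ is to choose a unit vector and to represent $\beta$ in its orthogonal complement, which is unimodular of rank $m-1$. The unit vectors have density $1-T$, and this gives \eqref{siegel}.

\subsection{$\ell$-adic Computations}\label{tame}

Let $\ell\in\Sigma'$. Put $\mathfrak L_r=N\Her_r(\cO_{\cK,\ell})$ and
\[
\mathfrak L_{r+1}=\Bigl\{\mat{x_0}{\xi^*}{\xi}{X'}:\ x_0\in\Z_\ell,\ \xi\in\delta^{-1}\cO_{\cK,\ell}^r,\ X'\in\mathfrak L_r\Bigr\}.
\]
Let $f_\ell=f_{n,\ell}$ be supported on $Q_nw_n\bn(\mathfrak L_n)$ and equal to $1$ on $w_n\bn(\mathfrak L_n)$. Then $W_\beta(f_\ell)=\mathrm{vol}(\mathfrak L_n)1_{\mathfrak L_n^\vee}(\beta)$, and $f_{r+1,\ell}(w_1\times g)=f_{r,\ell}(g)$. For $g\in G(\Q_\ell)$ put
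\[
\cT_\ell(g)=\int_{H(\Q_\ell)}f_{r+1,\ell}(\iota(g,h)w_r)\,\chi_\ell(\det h)^{-1}\rho(h)\,dh .
\]

\begin{lemma}\label{tamelem}
The operator $Z_\ell=\cT_\ell(w_1)$ is the projection onto the $K_\ell$-invariants. On these invariants, $\cT_\ell(g)$ is the specialization of a finite $\Lambda$-linear combination of translations.
\end{lemma}

\begin{proof}
The bottom rows of $\iota(1,h)w_r$ are $\bigl(\frac{1+h}2,(1-h)(2\delta S)^{-1}\bigr)$. So this element lies in the support of $f_{r,\ell}$ if and only if $(1+h)^{-1}(1-h)(\delta S)^{-1}\in\mathfrak L_r$. By the Cayley transform this means $h\in K_\ell$. For such $h$ the character values are trivial, as $N$ is sufficiently divisible.

The open $G\times H$-orbit in $Q_{r+1}\backslash\U_{r+1}$ consists of the classes for which the last $r$ columns of $(C_g,D_g)R$ have rank $r$. The group $H$ acts properly on it. The support of $f_{r+1,\ell}(\,\cdot\,w_r)$ is compact modulo $Q_{r+1}$. It lies in the open orbit, because there the last $r$ columns contain the invertible block $1-X'\delta S$. Hence the integrand of $\cT_\ell(g)$ has compact support. Its level is independent of $\chi$, its non-zero values are specializations of values of $\bchi_\ell$, and $K_\ell$ is a pro-$\ell$ group.
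\end{proof}

\subsection{$p$-adic Computations}

At $p$, a section satisfies $f_p(qg)=\chi_\p(\det D_q)\chi_\pb(\det A_q)^{-1}f_p(g)$. For a Schwartz function $F$ on $M_n(\Q_p)$ and a large integer $J$, put $\Phi(t)=\be_p(\tr t)1_{p^{-J}M_n(\Z_p)}(t)$ and
\[
f_p[F](g)=\chi_\pb(\det g)^{-1}\int_{M_n(\Q_p)}F(tC_g)\,\Phi(tD_g)\,\chi_p'(\det t)^{-1}|\det t|^{-n}\,dt .
\]
This converges for $\kappa\ge n$. The Fourier transform of $\Phi$ with respect to $\bar\be_p$ is $p^{Jn^2}1_{1+p^JM_n(\Z_p)}$.

\begin{lemma}\label{plem}
\begin{itemize}
\item[(a)] We have $W_\beta(f_p[F])=F(\beta)\chi_p'(\det\beta)^{-1}|\det\beta|^{-n}$ if $\det\beta\ne0$, and $W_\beta(f_p[F])=0$ otherwise.
\item[(b)] For $X\in M_n(\Q_p)$ and $A,D\in\GL_n(\Q_p)$, we have $\rho(\bn(X))f_p[F]=f_p[\be_p(\tr\beta X)F(\beta)]$ and
\[
\rho(\diag(A,D))f_p[F]=\chi_\p(\det D)\chi_\pb(\det A)^{-1}f_p[F(D^{-1}\beta A)].
\]
\item[(c)] Let $n=r+1$. Suppose that $F$ is the indicator function of an integral first row times a function of the last $r$ rows, and that $F'(\beta')=F(\diag(0,\beta'))$ is supported in $K_p$. Then
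\[
f_p[F](1\times g)=\gamma(-r,\chi_p'^{-1},\bar\be_p)^{-1}f_p[F'](g).
\]
\item[(d)] Let $n=r$ and $\varphi\in\pi_p$, and let $F(t)=1_{K_p}(t)\chi_\pb(\det t)\rho(t)\varphi$, a vector-valued function. Then
\[
\int_{H(\Q_p)}\chi_p(\det h)^{-1}\rho(h)\,f_p[F](R\diag(1,h))\,dh=\frac{\chi_\pb(\det R)^{-1}}{\gamma(\frac{1-r}2,\pi_p\otimes\chi_\p^{-1},\bar\be_p)}\,\varphi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We work in the range of convergence. The general case follows by continuation in an unramified twist of $\chi$.

(a) Integrating over $X$ first gives $|\det t|^{-n}$ times the Fourier transform of $\Phi$ at $\beta t^{-1}$. This confines $t$ to $(1+p^JM_n(\Z_p))\beta$, where the integrand is constant.

(b) A section is determined by its restriction to the big cell, hence by its coefficients $W_\beta$. In particular $f_p[F]$ does not depend on $J$. The first formula is now clear. The second follows from (a) and
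\[
W_\beta(\rho(\diag(A,D))f_p)=\chi_\p(\det A)\chi_\pb(\det D)^{-1}|\det AD^{-1}|^n\,W_{D^{-1}\beta A}(f_p).
\]

(c) Write $t=\mat{s+\xi\xi'}{\xi t'}{\xi'}{t'}$, with $\xi$ a row and $\xi'$ a column. Then $\det t=s\det t'$ and $dt=|\det t'|\,ds\,d\xi\,d\xi'\,dt'$. The factor $F$ forces $t'C_g\in K_p$ and $\xi\in\Z_p^r$. The factor $\Phi$ then requires $s$, $\xi'$ and $t'D_g$ to have entries in $p^{-J}\Z_p$. We have $\iint\be_p(\xi\xi')\,d\xi\,d\xi'=1$. What remains is $f_p[F'](g)$ times
\[
\int_{p^{-J}\Z_p}\be_p(s)\chi_p'(s)^{-1}|s|^{-r-1}ds ,
\]
and Tate's functional equation evaluates this integral.

(d) Here $C_g=1$ and $D_g=h$. After the substitution $t_2=th$, the integral becomes
\[
\chi_\pb(\det R)^{-1}\int_{K_p}\int_{M_r(\Q_p)}\Phi(t_2)\chi_\p(\det t_2)^{-1}\rho(t^{-1}t_2t)\varphi\,\frac{dt_2}{|\det t_2|^r}\,dt ,
\]
where $K_p$ has volume one. As $\Phi$ is invariant under conjugation by $K_p$, we may drop $t$. This leaves a Godement--Jacquet integral at $s=\frac{1-r}2$. The other side of its functional equation \cite[Theorem 3.3]{GJ} is an average over $1+p^JM_r(\Z_p)$, which equals $\varphi$.
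\end{proof}

\subsection{The Sections at $\infty$}

Put $\Gamma_n(\kappa)=(2\pi)^{n(n-1)/2}\prod_{j=0}^{n-1}\Gamma(\kappa-j)$. If $Y$ has positive definite Hermitian part, then
\begin{equation}\label{laplace}
\det(Y)^{-\kappa}=\Gamma_n(\kappa)^{-1}\int_{\beta>0}e^{-\tr\beta Y}\det(\beta)^{\kappa-n}d\beta .
\end{equation}
By Fourier inversion, the contribution of $f_\infty$ to the coefficient of $q^\beta$ is
\begin{equation}\label{archW}
(2\pi i)^{-nb}(-2\pi i)^{n\kappa}\,\Gamma_n(\kappa)^{-1}\det(\beta)^{\kappa-n}
\end{equation}
if $\beta>0$, and it is zero for the other non-degenerate $\beta$. Directly from the definitions,
\begin{equation}\label{archL}
\rho(\diag(A,D))\,P(\partial)f_\infty=\det(D)^{-a}\det(A)^b\,P(D^{-1}\partial A)f_\infty .
\end{equation}

\begin{lemma}\label{archlem}
\begin{itemize}
\item[(a)] Let $n=r+1$, and let $P$ depend only on the last $r$ rows. If $f$ is holomorphic of scalar weight, then $\res(P(\partial)f)$ is holomorphic on $G$.
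\item[(b)] Let $n=r$, $\varphi\in\pi_\infty$ and $b\le\lambda_r$, so that $P(y)=\det(y)^{-b}\rho(y)\varphi$ is a vector-valued polynomial. Then
\[
P(\partial)f_\infty(R)=\det(R)^b\prod_{j=1}^r(-1)^{\lambda_j-b}\frac{\Gamma(a+\lambda_j-j+1)}{\Gamma(\kappa-j+1)}\cdot\varphi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The derivative involves only matrices $X$ with zero first column. The lower unipotent group of $G$ consists of matrices $\mat10Y1$ with $Y$ supported in the first row. Then $XY=0$, so $\mat10Y1\bn(X)=\bn(X)\mat10Y{1+YX}$ and $\det(1+YX)=1$. The last factor therefore fixes $f$.

(b) We have $f_\infty(R\bn(X))=\det(R)^b\det(1+X)^{-\kappa}$. By \eqref{laplace}, we must compute
\[
\Gamma_r(\kappa)^{-1}\int_{\beta>0}P(-\beta)e^{-\tr\beta}\det(\beta)^{\kappa-r}d\beta .
\]
By Schur's lemma this is a scalar multiple of $\varphi$. The matrix coefficient of a highest weight vector is a product of powers of principal minors, so the scalar is given by Gindikin's gamma integral \cite[Theorem VII.1.1]{FK}.
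\end{proof}

\section{Global Computations}\label{global}

The arithmetic points of a fixed type $(a,0)$, with $a>2r+2$, are the twists of any one of them by all finite order characters of $\Gamma$. They therefore span a dense subspace of $C(\Gamma,\C_p)$. So an identity that is continuous and $\Lambda$-linear in a function may be checked at these points and on locally constant functions. We refer to this as \emph{density}.

\subsection{Construction of the Eisenstein Measure}

Let $F=PF_0$, where $P$ is a polynomial and $F_0$ is locally constant on $M_n(\Z_p)$. Put
\[
E_n[F]=(2\pi i)^{nb}(-2\pi i)^{-n\kappa}\,\Gamma_n(\kappa)\,\Delta_n\cdot E\Bigl(P(\partial)f_\infty\otimes f_p[F_0]\otimes\bigotimes_{\ell\ne p}f_\ell\Bigr),
\]
and extend linearly to locally polynomial $F$. Let $\mathfrak v_n=\prod_{\ell\in\Sigma'}\mathrm{vol}(\mathfrak L_n)$, a $p$-adic unit. By \eqref{unrW}, \eqref{archW} and Lemma \ref{plem}(a), the $q$-expansion of $E_n[F]$ at $\alpha$ is the value at $\chi$ of
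\begin{equation}\label{qexp}
\mathfrak v_n\,\bchi(\det\alpha)|\det\alpha|_\cK^n\sum_{\beta}\frac{F(\beta)}{\bchi_p(\det\beta)\,(\det\beta\,|\det\beta|_p)^{n}}\prod_{\ell\notin\Sigma}\mathfrak g_\ell\bigl(\alpha_\ell^*\beta\alpha_\ell;\bchi_\ell(\ell)^{-1}\bigr)\,q^\beta .
\end{equation}
Here $\beta$ runs over the positive definite matrices that are integral at $p$ and lie in $\mathfrak L_n^\vee$ for all $\ell\in\Sigma'$.

This remains true for $n\le\kappa\le2n$, if the series is defined by continuation in the twist $\chi|\cdot|_\cK^{-s}$ as in \cite{EHLS}. Indeed, the degenerate coefficients vanish identically in $s$ by Lemma \ref{plem}(a). The others are regular at $s=0$, with archimedean factor \eqref{archW} \cite[\S18]{Shi}.

\begin{proposition}\label{measure}
For $F\in C(M_n(\Z_p),\Lambda)$ there is a unique $\cE_n[F]\in\cV_{\U_n}[[\Gamma]]$ with $q$-expansions \eqref{qexp}. It is continuous and $\Lambda$-linear in $F$. For $A,D\in\GL_n(\Z_p)$,
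\begin{equation}\label{levi}
[A,D]\,\cE_n[F]=\bchi_\p(\det D)\bchi_\pb(\det A)^{-1}\cE_n[F(D^{-1}\beta A)].
\end{equation}
\end{proposition}

\begin{proof}
If $F$ is locally constant and $\cO$-valued, \eqref{qexp} is a measure on $\Gamma$ whose values on a dense subspace are $q$-expansions of $p$-adic forms. By (F3) it takes values in $\cV_{\U_n}$. The general case follows by continuity. Formula \eqref{levi} follows from Lemma \ref{plem}(b) and \eqref{archL} by density.
\end{proof}

\subsection{Construction of the Family}

Let $n=r$ or $r+1$, and let $K_p$ act on $M_n(\Z_p)$ by left multiplication on the last $r$ rows. Call a family $F=(F_h)_{h\in\cX}$ in $C(M_n(\Z_p),\Lambda)$ \emph{equivariant} if $F_{hk}(\beta)=\bchi_\pb(\det k)^{-1}F_h(k\beta)$ for $k\in K_p$. For such a family put
\[
\bI(F)=\bchi_\pb(\det R)\int_{H(\Q)\backslash H(\A_f)}\bchi(\det h)^{-1}\res\cE_n[F_h](\,\cdot\,,h)\,dh .
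\]
By \eqref{levi} the integrand is $K_p$-invariant. It is also invariant under a subgroup of $K^p$ of finite index prime to $p$. So the integral is a finite sum with coefficients in $\Z_{(p)}$.

For $\varphi\in C(\cX,\Lambda)$ and $y\in M_r(\Z_p)$, put
\[
\varphi_h(y)=1_{K_p}(y)\,\bchi_\pb(\det y)\,\varphi(hy).
\]
Write the last $r$ rows of $\beta\in M_{r+1}(\Z_p)$ as $(y,z)$, where $z$ is a column.

\begin{definition}
We set $\bD\varphi=\bI(\varphi_h(\beta))$, with $n=r$, and $\bE_\varphi=\bI(\varphi_h(y))$, with $n=r+1$.
\end{definition}

By \eqref{levi}, the operator $\bD$ commutes with $K_p$.

\begin{proof}[Proof of Theorem \ref{main}(i), and of the second assertion of (ii)]
Let $\varphi\in\pi^{K^p}$ and $b\le\lambda_r$. Let $y\in K_p$ act on $\varphi$ both at $p$ and, through $\C_p\simeq\C$, at $\infty$. We can write
\[
1_{K_p}(y)\det(y)^{-b}\chi_\pb(\det y)\rho(y)\varphi=\sum_iF_i(y)\varphi_i ,
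\]
a finite sum with $F_i$ locally polynomial and $\varphi_i\in\pi$. At the point $\chi$ we then have $\hat\varphi_h=\sum_i\hat\varphi_i(h)F_i$. By Lemma \ref{plem}(b) and \eqref{archL}, the function
\[
\sum_i\res E_n[F_i](x,h)\,\chi(\det h)^{-1}\varphi_i(h)
\]
is $K_p$-invariant and independent of $h_\infty\in\GL_r(\C)$. Let $I(x)$ be its integral over $H(\Q)\backslash H(\A)$. Taking $h_\infty=\omega_+h_p$ and using (F2) and (F4), we find that $(\bD\hat\varphi)(\chi)$, respectively $\bE_{\hat\varphi}(\chi)$, equals
\begin{equation}\label{classical}
\chi_\pb(\det R)\det(R)^{-b}\,\omega_+^{r(b-a)}\,\hat I .
\end{equation}
For $n=r+1$, the form $I$ is a Klingen Eisenstein series by Proposition \ref{pb}(b), and it is holomorphic by Lemma \ref{archlem}(a).

For $n=r$, apply Proposition \ref{pb}(a), continued analytically if $\kappa\le2r$. The local factors are given by \eqref{unrZ} and Lemmas \ref{tamelem}, \ref{plem}(d) and \ref{archlem}(b); the archimedean integrand is constant by \eqref{archL}. The avatar of $\varphi$ as a form on $H^-$ is $(\omega_-/\omega_+)^{\sum\lambda_j}\hat\varphi$. Multiplying these factors by the normalizing constant of $E_r$ shows that \eqref{classical} is $\hat\varphi$ times the number displayed in (i).

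Finally, choose an $\cO$-valued $\hat\varphi$ in the $\pi$-isotypic space with $\hat\varphi(h_0)=1$ for some $h_0$. The element $\cL_\pi^\Sigma=(\bD\hat\varphi)(h_0)\in\Lambda$ has the required values. The identity $\bD\hat\varphi=\cL_\pi^\Sigma\hat\varphi$ then holds for all $\varphi$, because these points are Zariski dense.
\end{proof}

\subsection{Hecke Operators}

Let $F$ be an equivariant family that depends only on $(y,z)$, extended by zero to non-integral $(y,z)$. Suppose that $A^{-1}$ and $d^{-1}A$ have entries in $\Z_p$. By Lemma \ref{plem}(b), the average in the definition of $[A,d]$ imposes integrality on the first row of $\beta$. Hence that lemma, \eqref{archL} and density give
\begin{equation}\label{monoid}
[A,d]\,\bI(F)=\bchi_\p(d)\,\bchi_\pb(\det A)^{-1}\,\bI\bigl(F_h((y,z)A)\bigr).
\end{equation}
Let $\mathbb T$ be the completed Hecke algebra of $C(\cX,\cO_0)$ outside $\Sigma$. It is a profinite ring.

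\begin{proposition}\label{heckeprop}
\begin{itemize}
\item[(a)] The form $\bE_\varphi$ is fixed by all $[A_{u,0},1]$. The operators $U_{p,1}$, $U_{p,2}$ and $[\diag(1_r,d_1),d_2]$ act on it by the units $\bchi_\p(p)^{-1}$, $\bchi_\p(p)^{-1}\bchi_\pb(p)$ and $\bchi_\p(d_2)\bchi_\pb(d_1)^{-1}$.
\item[(b)] There is a homomorphism $\tau:\mathcal H\to\mathbb T[[\Gamma]]$ with $t\bE_\varphi=\bE_{\tau(t)\varphi}$.
\item[(c)] For $t\in M_r(\Z_p)\cap\GL_r(\Q_p)$, we have $\sum_{u\in\Z_p^r/t\Z_p^r}[\mat tu01,1]\,\bE_\varphi=\bE_{\rho(t)\varphi}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply \eqref{monoid}. The matrix $A_{u,j}$ multiplies $\varphi_h(y)$ by the indicator function of the condition $y^{-1}z\equiv-u\bmod p^j$, and these indicator functions sum to $1$.

(b) Choose the coset representatives of a spherical Hecke operator at $\ell$ in $P_G(\Q_\ell)$. On the sections $F_\varphi$ it then acts through a Hecke operator of $H$ whose coefficients are integral combinations of values of $\chi_\ell$. Now use density and (a).

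(c) By density, take $\chi$ of type $(a,0)$ and $\varphi$ locally constant. For $\nu\in C_c^\infty(\GL_r(\Q_p))$, let $I(\nu,\varphi)$ be the pullback integral of $\varphi$ against $E_{r+1}[F]$, where $F$ is $\chi_\pb(\det y)\nu(y)1_{\Z_p^r}(y^{-1}z)$ times the indicator function of an integral first row. Lemma \ref{plem}(b) gives $I(\nu(k^{-1}\cdot),\rho(k)\varphi)=I(\nu,\varphi)$ for $k\in\GL_r(\Q_p)$. So $I(\nu,\varphi)$ depends only on $\varphi'=\int\nu(k)\rho(k^{-1})\varphi\,dk$, and it corresponds to $\bE_{\varphi'}$ under \eqref{classical}. By the same lemma, the operator in (c) replaces $\nu$ by $\nu(\,\cdot\,t)$. This replaces $\varphi'$ by $\rho(t)\varphi'$.
\end{proof}

Part (a) completes the proof of Theorem \ref{main}(ii).

\subsection{Constant Terms}

Let $\kappa>2r+2$. Letting the variable of $\U_1$ tend to $i\infty$ term by term shows that $\FJ_0$ of a holomorphic Siegel Eisenstein series on $\U_{r+1}$ is $(2\pi i)^{-b}$ times the Eisenstein series on $\U_r$ attached to the restricted section. Comparing the normalizing constants of $E_{r+1}$ and $E_r$, and using Lemma \ref{plem}(c), we obtain the factor
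\begin{equation}\label{KL}
\cL_\Dir^\Sigma(\chi)=i^r\,\frac{\Gamma(\kappa-r)}{(-2\pi i)^{\kappa-r}}\cdot\frac{L^\Sigma(-r,\chi'^{-1}\eta^r)}{\gamma(-r,\chi_p'^{-1},\bar\be_p)} .
\end{equation}
These numbers are the values of an element of $\Lambda$. To see this, make the same computation in rank $0$, with $\chi_0\mu^{-r}$ in place of $\chi_0$. It exhibits them as $i^r$ times the values of a constant term of $\cE_1[1]$.

For $\ell\notin\Sigma$ and $g\in G(\Q_\ell)$, put $\cT_\ell(g)=\bchi_\ell(d)\rho(h)$, where $\diag(\bar d^{-1},h,d)$ is the Levi component in an Iwasawa decomposition of $g$. Put $\cT(g)=\prod_{\ell\neq p}\cT_\ell(g_\ell)$.

\begin{proposition}\label{const}
Let $g\in G(\A_f^p)$ and $(A,d)\in\GL_{r+1}(\Z_p)\times\Z_p^\times$. Let $A'$ be the lower left $r\times r$ block of $A$. Then $\FJ_0(\rho(g)[A,d]\bE_\varphi)$ vanishes unless $A'\in K_p$, and in that case it equals
\[
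\cL_\Dir^\Sigma\cdot\bchi_\p(d)\,\bchi_\pb(\det A'/\det A)\cdot\rho(A')\,\cT(g)\,\bD\varphi .
\]
\end{proposition}

\begin{proof}
By density, take $\chi$ of type $(a,0)$ and $\varphi$ locally constant, so that no differential operator occurs. By \eqref{monoid}, the operator $[A,d]$ replaces $\varphi_h(y)$ by a function to which Lemma \ref{plem}(c) applies. Its value at $\diag(0,\beta')$ is $\varphi_h(\beta'A')$. This is zero if $A'\notin K_p$, and it is $\bchi_\pb(\det A')(\rho(A')\varphi)_h(\beta')$ otherwise.

Now apply Proposition \ref{pb}(a) to the restricted section. After the factor \eqref{KL} is removed, its local integrals at $p$ and $\infty$ are those that define $\bD$. At $\ell\ne p$ they are those that define $\bD$, multiplied by $\cT_\ell(g_\ell)$.
\end{proof}

Together with Lemma \ref{tamelem}, this proves Theorem \ref{main}(iii). The distinguished constant term is obtained by taking $A'=1_r$, with $g_\ell=w_1$ for $\ell\in\Sigma'$ and $g_\ell=1$ otherwise.

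\section{Primitivity and the Eisenstein Ideal}\label{prim}

Let $\cE_r^\flat$ and $\bD^\flat$ be the objects defined above, with $\chi_0\mu^{-1}$ in place of $\chi_0$.

\subsection{The First Fourier--Jacobi Coefficient}

Let $F(x,v)$ be a locally constant function of a column $x\in\Z_p^r$ and a row $v\in\Z_p^r$. The Weil representation of $\U_r$ attached to a Hermitian line and to $\mu$ gives a theta series $\theta[F]$ of weight one, with $q$-expansions
\begin{equation}\label{theta}
\mu(\det\alpha)|\det\alpha|_\cK\sum_{u\in\cK^r,\ \alpha^*u\text{ integral}}F\bigl(u_\p,(u^*)_\p\bigr)\,q^{uu^*}.
\end{equation}
By (F3), $\theta$ is a $\cV_{\U_r}$-valued measure. It does not depend on $N$, so we may assume that $\res\theta[F]$ has tame level $K^p$.

\begin{lemma}\label{thetalem}
There is a continuous linear map $f\mapsto\vartheta_f$ from $C(\Z_p^r,\cO)$ to $C(\cX,\cO)$ such that:
\begin{itemize}
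\item[(a)] $\vartheta_f(hk)=\vartheta_{f(k^{-1}\cdot)}(h)$ for $k\in K_p$;
\item[(b)] for each $h$, the measure $f\mapsto\vartheta_f(h)$ has support $\Z_p^r$;
\item[(c)] for each $h_1\in\cX$ there is a locally constant $f':\Z_p^r\to\C_p$ such that, for all $f$ and $h$,
\[
\res\theta[f(x)f'(v)](h_1,h)=\hat\mu(\det h)\vartheta_f(h).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\cK^{2r}=V^-\oplus V^+$, with $H^-$ acting on $V^-$ and $H$ on $V^+$. The adelic Schr\"odinger representation of the Heisenberg group is the tensor product of those for $V^-$ and $V^+$, and $H^-\times H$ acts factor by factor. The theta functional is a product $\Theta^-\otimes\Theta^+$ \cite{Weil}.

The archimedean vector is a product of two Gaussians. At $p$, after translation by $\Upsilon$, the Heisenberg group of $V^+$ acts by translations in $x$ and by characters of $x$. That of $V^-$ acts in the same way on $v$. Write the vector at the remaining places as $\sum_i\phi_i^-\otimes\phi_i^+$, with both families linearly independent. Up to a non-zero factor depending only on $h$, we then have
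\begin{equation}\label{sep}
\res\theta[f(x)f'(v)](h_1,h)=\sum_i\Theta^-\bigl(h_1(f'\otimes\phi_i^-)\bigr)\,\Theta^+\bigl(h(f\otimes\phi_i^+)\bigr)
\end{equation}
for locally constant $f$ and $f'$.

We claim that for $\phi\ne0$ and any $h$, the distribution $f\mapsto\Theta^\pm(h(f\otimes\phi))$ has full support. Let $\Omega\subset\Z_p^r$ be compact, open and non-empty. The Schr\"odinger representation is irreducible, so $\xi\mapsto|\Theta^\pm(\xi h(1_\Omega\otimes\phi))|$ is a non-zero continuous function on $V^\pm\backslash V^\pm(\A)$. Multiplication by additive characters of $\Q_p^r$ is the action of $V^\pm\otimes\cK_w$ for one of the two places $w\mid p$. This subgroup is normalized by $h$, and it has dense image in $V^\pm\backslash V^\pm(\A)$ by strong approximation. So the distribution is non-zero on the product of $1_\Omega$ with some character. This proves the claim.

In particular, for each $h_1$ the functionals $f'\mapsto\Theta^-(h_1(f'\otimes\phi_i^-))$ are linearly independent. Choose $h_0$ and an $\cO$-valued $f_0'$ at which they do not all vanish, and put
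\[
\vartheta_f(h)=\hat\mu(\det h)^{-1}\res\theta[f(x)f_0'(v)](h_0,h).
\]
Part (b) follows from \eqref{sep} and the claim, and (c) follows from the linear independence. For (a), note that $[1,k]\theta[F]=\det(k)^{-1}\theta[F(k^{-1}x,v)]$ and $\hat\mu(\det k)=\det(k)^{-1}$.
\end{proof}

\begin{proposition}\label{FJ}
Let $\chi$ be any $L$-point of $\Lambda$, and let $\varphi\in C(\cX,L)$. If $\bE_\varphi(\chi)=0$, then $\bD^\flat(\chi)(\varphi\vartheta_f)=0$ for all $f$.
\end{proposition}

\begin{proof}
Write $\beta=\mat{\beta_0}vx{\beta'}$ and $\beta''=\beta'-xv$. Let $\mathcal F$ be the closed space of $\C_p$-valued equivariant families killed by the specialization of $\bI$ at $\chi$. The operators $P(\partial)$ of $G$ multiply a family by polynomials in the first row of $\beta$. So $\mathcal F$ is stable under multiplication by continuous functions of $v$.

By hypothesis $\varphi_h(y)\in\mathcal F$. Applying \eqref{monoid} to the pairs $(A_{u,j},p^{-j})$ shows that $\varphi_h(y)f(y^{-1}z)\in\mathcal F$ for every continuous $f$. Applying it next to $A=\mat{-v_0}1{1_r}0$ shows that
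\[
\varphi_h(\beta'-xv_0)\,f\bigl((\beta'-xv_0)^{-1}x\bigr)\in\mathcal F
\]
for every fixed row $v_0\in\Z_p^r$. This family depends continuously on $v_0$. Multiply it by the indicator function of $v\equiv v_0\bmod p^j$, sum over $v_0\bmod p^j$, and let $j\to\infty$. We conclude that for every locally constant $f'$, the space $\mathcal F$ contains
\[
F_h(\beta)=\varphi_h(\beta'')\,f(\beta''^{-1}x)\,f'(v).
\]

We now compute $\FJ_1\cE_{r+1}$. A Hermitian matrix $\beta=\mat1{u^*}u{\beta'}$ is equivalent, by a unipotent matrix, to $\diag(1,\beta'')$ with $\beta''=\beta'-uu^*$. At $\ell\notin\Sigma'$, the matrix $\alpha^*\beta\alpha$ is integral if and only if $\alpha^*u$ and $\alpha^*\beta''\alpha$ are; here $\alpha\in\GL_r$ is identified with $\diag(1,\alpha)$. At $\ell\in\Sigma'$, we have $\beta\in\mathfrak L_{r+1}^\vee$ if and only if $u$ is integral and $\beta''\in\mathfrak L_r^\vee$. Moreover $\mu_\ell(\ell)=\eta(\ell)\ell$ for $\ell\notin\Sigma$, and $\hat\mu_p(t)=(t|t|_p)^{-1}$ for $t\in\Q_p^\times$. Comparing \eqref{qexp} with \eqref{theta}, and using \eqref{siegel} and (F3), we get
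\[
\FJ_1\,\cE_{r+1}[F_1(\beta'')F_2(x,v)]=\frac{\mathfrak v_{r+1}}{\mathfrak v_r}\,\cE_r^\flat[F_1]\cdot\theta[F_2].
\]
Thus $\FJ_1\cE_{r+1}$ is a product measure in the variables $\beta''$ and $(x,v)$.

Fix $h_1$, and take $f'$ as in Lemma \ref{thetalem}(c). Evaluate at $(h_1,h)$ and integrate $F_h$ over $(x,v)$ first. By parts (a) and (c) of that lemma, the result is
\[
\hat\mu(\det h)\,\varphi_h(\beta'')\,\vartheta_f(h\beta'')=\hat\mu(\det h)\,(\varphi\vartheta_f)_h(\beta'').
\]
Since $\hat\mu_\pb$ is trivial on units, we obtain
\[
0=\FJ_1\bI(F)(h_1)=\frac{\mathfrak v_{r+1}}{\mathfrak v_r}\,\bD^\flat(\chi)(\varphi\vartheta_f)(h_1).\qedhere
\]
\end{proof}

\subsection{Dimensions}\label{dims}

We recall some facts about Iwasawa algebras \cite{AB, Ven}, \cite[\S2]{EP}. As $\cG$ is a uniform group of dimension $r^2$, the rings $\F[[\cG]]$, $\cO[[\cG]]$ and $\Lambda[[\cG]]$ are Noetherian domains. To a non-zero finitely generated $\F[[\cG]]$-module $\bar Q$ is attached an integer $e$ such that:
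\begin{itemize}
\item $\dim_\F\bar Q_{\cG_j}\asymp p^{je}$;
\item $\mathrm{Ext}^i(\bar Q,\F[[\cG]])=0$ for $i<r^2-e$;
\item $e\le r^2-1$ if $\bar Q$ is torsion.
\end{itemize}

Put $\mathcal R=\cO[[\cG]][1/p]$. The continuous dual $M$ of $C(\cX,L)$ is a free $\mathcal R$-module of finite rank. Let $Q=M/M_1$ be a quotient, let $A\subset C(\cX,L)$ be the annihilator of $M_1$, and let $Q^0\subset Q$ be the image of the $\cO$-valued measures. Being flat and pseudocompact, $Q^0$ is a product of copies of $\cO$. Hence $M_1$ is the annihilator of $A$, so that $Q=A^*$, and $\bar A$ is dual to $\bar Q=Q^0/\varpi$. By the Hahn--Banach theorem, every closed $\cG$-stable $A$ arises in this way. The same holds for finite sums of copies of $C(\cX,L)$. We draw two consequences.
\begin{itemize}
\item[(D1)] If $A^*$ is torsion, then $\dim A\le r^2-1$. Indeed, each generator of $Q^0$ is killed by an element that is non-zero modulo $\varpi$.
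\item[(D2)] If $\dim A\le r^2-2$, then $\mathrm{Ext}^i(A^*,\mathcal R)=0$ for $i=0,1$. Indeed, $\mathrm{Ext}^i(Q^0,\cO[[\cG]])/\varpi$ embeds in $\mathrm{Ext}^i(\bar Q,\F[[\cG]])$, and Nakayama's lemma applies.
\end{itemize}

\begin{lemma}\label{regular}
There is a non-zero $c\in\Lambda^+$ such that, whenever $c(\chi)\ne0$, the transposes of $\bD(\chi)$ and $\bD^\flat(\chi)$ on $M$ are injective and have torsion cokernel.
\end{lemma}

\begin{proof}
By additivity of rank, the two properties are equivalent. It suffices to treat $\bD$. Its determinant on the functions on $\cX/\cG_j$ is a product of elements $\cL_\pi^\Sigma$. These are non-zero by Theorem \ref{main}(i) with $a$ large. So the transpose of $\bD$ is an injective endomorphism of a free $\Lambda[[\cG]]$-module of finite rank, and its cokernel is torsion. For each generator of the cokernel, choose a non-zero element of $\Lambda[[\cG]]$ killing it, and a non-zero coefficient of that element in some $\Lambda[\cG/\cG_j]$. Let $c_0\in\Lambda$ be the product of these coefficients. The cokernel remains torsion wherever $c_0(\chi)\ne0$.

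Let $\psi$ be a finite order character of $\Gamma/\Gamma^+$. Then $\psi(x)=\nu(x/\bar x)$ with $\nu=\psi^{1/2}$, and $\nu\circ\det$ is a locally constant function on $\cX$. The formula in (i) gives $\cL^\Sigma_{\pi\otimes\nu\circ\det}(\chi\psi)=\cL_\pi^\Sigma(\chi)$. By density, $\bD(\chi\psi)$ is the conjugate of $\bD(\chi)$ by multiplication by $\nu\circ\det$. So if injectivity fails at $\chi$, then $c_0$ vanishes at all the points $\chi\psi$. In that case every coefficient of $c_0$, viewed as a power series in one variable over $\Lambda^+$, vanishes at $\chi$. Any non-zero coefficient serves as $c$.
\end{proof}

\subsection{Growth under Multiplication by Theta Functions}

The next lemma is the argument of Petridis and Lecouvey \cite{Pet, Lec}. Products of subspaces denote linear spans of products.

\begin{lemma}\label{plun}
Let $A\ne0$ and $B\neq0$ be subspaces of a finite-dimensional commutative $\F$-algebra, with $B$ spanned by units. Let $\sigma$ be the minimum of $\dim(A_1B)/\dim A_1$ over non-zero subspaces $A_1\subset A$. There is a largest subspace $A_0$ attaining this minimum, and $\dim(A_0B^m)\le\sigma^m\dim A_0$ for all $m\ge1$.
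\end{lemma}

\begin{proof}
If $A_1$ and $A_2$ attain the minimum, then so does their sum, because
\[
\dim(A_1+A_2)B\le\dim A_1B+\dim A_2B-\dim(A_1\cap A_2)B\le\sigma\dim(A_1+A_2).
\]
So $A_0$ exists.

Let $C$ be spanned by units $c_1,\dots,c_s$. Let $C_i$ be the span of the first $i$ of them, and put $A_{(i)}=\{x\in A_0:xc_i\in A_0C_{i-1}\}$. Then $A_{(i)}Bc_i\subset A_0BC_{i-1}$, and so
\begin{align*}
\dim A_0BC_i-\dim A_0BC_{i-1}&\le\dim A_0B-\dim A_{(i)}B\\
&\le\sigma(\dim A_0-\dim A_{(i)})=\sigma(\dim A_0C_i-\dim A_0C_{i-1}).
\end{align*}
Summing over $i$ gives $\dim A_0BC\le\sigma\dim A_0C$. Take $C=B^{m-1}$ and use induction.
\end{proof}

\begin{proposition}\label{growth}
Let $A,A'\subset C(\cX,L)$ be closed $\cG$-stable subspaces with $A\vartheta_f\subset A'$ for all $f$. If $(A')^*$ is torsion, then $\dim A\le r^2-2$.
\end{proposition}

\begin{proof}
Suppose that $\dim A\ge r^2-1$. Put $\Omega_i=e_i+p\Z_p^r$, where $e_1,\dots,e_r$ is the standard basis. Each $\Omega_i$ is $\cG$-stable, and $\Omega_1\times\dots\times\Omega_r=\cG$ as a set of matrices. By Lemma \ref{thetalem}(a) and (b), there are $\cG$-invariant functions $n_i:\cX\to L^\times$ such that, for every $h$, the measure $\nu_{i,h}:f\mapsto n_i(h)\vartheta_f(h)$ on $\Omega_i$ has norm one.

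We work in the algebra of $\F$-valued functions on $\cX/\cG_j$, with $j$ large. Put $A_j=\bar A^{\cG_j}$. Let $B_j$ be spanned by the reductions of the functions $n_i\vartheta_f$, where $1\le i\le r$ and $f:\Omega_i\to\cO$ is constant on classes modulo $p^j$. Both spaces are $\cG$-stable. For large $j$ the functions in $B_j$ have no common zero. Since $\F$ is infinite, $B_j$ is then spanned by units.

\emph{Upper bound.} We have $A_jB_j\subset\sum_i(\overline{n_iA'})^{\cG_j}$, and each $n_iA'$ has torsion dual. By (D1),
\[
\dim A_j\le\dim A_jB_j=O(p^{j(r^2-1)}).
\]
On the other hand $\dim A_j\gg p^{j(r^2-1)}$ by assumption. So the ratio $\dim A_jB_j/\dim A_j$ is bounded independently of $j$. Let $A_{j,0}\subset A_j$ be the subspace given by Lemma \ref{plun}. Then
\begin{equation}\label{upper}
\dim(A_{j,0}B_j^r)=O(p^{j(r^2-1)}).
\end{equation}

\emph{Lower bound.} Being the largest minimizer, $A_{j,0}$ is stable under the $p$-group $\cG/\cG_j$. It therefore contains a non-zero $\cG$-invariant function, which is a non-zero constant on some orbit $h\cG$. So $\dim(A_{j,0}B_j^r)$ is at least the dimension of the restriction of $B_j^r$ to $h\cG$. We take $h$ from a fixed finite set of orbit representatives.

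Let $\nu_h\in\F[[\cG]]$ be the reduction of the product measure $\nu_{1,h}\times\dots\times\nu_{r,h}$. It is non-zero. By Lemma \ref{thetalem}(a), the restriction of $B_j^r$ to $h\cG$ contains the functions
\[
hk\longmapsto\int_\cG F(k^{-1}x)\,d\nu_h(x),\qquad F:\cG/\cG_j\to\F .
\]
The space of $F$ giving the zero function is dual to the $\cG_j$-coinvariants of the torsion module $\F[[\cG]]/\F[[\cG]]\nu_h$. So it has dimension $O(p^{j(r^2-1)})$, and
\[
\dim(A_{j,0}B_j^r)\ge p^{(j-1)r^2}-O(p^{j(r^2-1)}).
\]
For large $j$ this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $c$ be as in Lemma \ref{regular}, and let $c(\chi)\ne0$. Let $A_\chi$ be the kernel of $\varphi\mapsto\bE_\varphi(\chi)$. It is closed, and it is $\cG$-stable by Proposition \ref{heckeprop}(c). By Proposition \ref{FJ}, we have $A_\chi\vartheta_f\subset\ker\bD^\flat(\chi)$. The dual of $\ker\bD^\flat(\chi)$ is the cokernel of the transpose, which is torsion. Now apply Proposition \ref{growth}.
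\end{proof}

\subsection{Proof of Theorem \ref{main}(v)}

Let $z=\lim\Theta_\pi(t_i)$ be one of the generators of $\mathcal I_\pi$. Since $\mathbb T[[\Gamma]]$ is compact, we may pass to a subnet on which $\tau(t_i)$ converges to some $\tau_\infty$. Then $\tau_\infty\hat\varphi=z\hat\varphi$ for $\varphi\in\pi^{K^p}$.

Let $\mathfrak m$ be a maximal ideal of $\Lambda[1/p]$ that contains $\cL_\pi^\Sigma$ but not $c$, and put $\cA=\Lambda[1/p]/(\cL_\pi^\Sigma,\mathfrak m^e)$ with $e\ge1$. As $\Lambda[1/p]$ is a Jacobson ring, Krull's intersection theorem reduces us to proving that $z=0$ in every such $\cA$. After enlarging $L$, we may assume that $\mathfrak m$ is an $L$-point $\chi$.

Let $Y$ be the kernel of $\bD$ on $C(\cX,\cA)$. It contains a non-zero $L$-valued form $\hat\varphi$ in the $\pi$-isotypic space. So it suffices to show that $\tau_\infty Y=0$.

Let $\varphi\in Y$. By Propositions \ref{heckeprop} and \ref{const}, the coordinates of $\bE_\varphi\in\cV_G\otimes\cA$ in an $L$-basis of $\cA$ are semi-ordinary cusp forms. Hence
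\begin{equation}\label{killed}
\bE_{\tau_\infty\varphi}=\lim t_i\bE_\varphi=0 .
\end{equation}

Suppose that $\tau_\infty Y\ne0$. Choose a composition series $\cA=\mathfrak a_0\supset\mathfrak a_1\supset\cdots$ by ideals, and let $s$ be maximal with $\tau_\infty Y\subset C(\cX,\mathfrak a_s)$. Let $l:\cA\to L$ be a linear form that kills $\mathfrak a_{s+1}$ but not $\mathfrak a_s$. The map
\[
\varsigma=l\circ\tau_\infty:C(\cX,\cA)\to C(\cX,L)
\]
is continuous, $\cG$-equivariant and non-zero on $Y$. Reducing \eqref{killed} modulo $\mathfrak a_{s+1}$ shows that $\varsigma(Y)\subset A_\chi$.

Let $M'$ be the continuous $L$-dual of $C(\cX,\cA)$. It is a free $\mathcal R$-module of finite rank. The transpose $\bD^*$ is injective on $M'$, by Lemma \ref{regular} and induction along the composition series. By Section \ref{dims}, its image is the annihilator of $Y$. So we have an exact sequence
\[
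0\to M'\xrightarrow{\ \bD^*\ }M'\to Y^*\to0 .
\]
By part (iv) and (D2), both $\mathrm{Hom}(A_\chi^*,M')$ and $\mathrm{Ext}^1(A_\chi^*,M')$ vanish. Hence $\mathrm{Hom}(A_\chi^*,Y^*)=0$. But the transpose of $\varsigma:Y\to A_\chi$ is a non-zero element of this group. This contradiction completes the proof of Theorem \ref{main}.\qed

\end{document}
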